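\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\stwomat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

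\begin{document}
\title[Vector valued modular forms with large coefficients]{vector valued modular forms and the limits of the Ramanujan--Petersson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that the Ramanujan--Petersson bound fails in two ways for vector valued modular forms of integral weight. For each $k\geq 4$ and every large $n$ we construct a representation of $\SL_2(\ZZ)$ of finite image, and a cusp form of norm one, whose $n$th Fourier coefficient is as large as $n^{k/2-1/4}$. Hence Deligne's theorem, which is uniform in the level, has no uniform analogue for noncongruence subgroups, and no estimate that is uniform in the representation can improve on the Weil exponent. We also exhibit irreducible nonunitary representations of dimension six, arbitrarily close to a congruence representation, with a cusp form whose coefficients infinitely often exceed their root mean square by a power of $n$.
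\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Selberg \cite{Selberg} turned to vector valued modular forms in order to estimate the Fourier coefficients of cusp forms on noncongruence subgroups. He proved that a cusp form of weight $k$ for a unitary representation of $\SL_2(\ZZ)$ has coefficients $a(n)\ll n^{k/2-1/5}$. On congruence subgroups, Weil's bound for Kloosterman sums gives the exponent $k/2-1/4+\varepsilon$, and Deligne \cite{Deligne} obtained the exponent $k/2-1/2+\varepsilon$ predicted by Ramanujan and Petersson. The algebraic side of the vector valued theory is by now well understood: Candelori and Franc \cite{CF} describe the modules of forms for arbitrary representations, and the problem of unbounded denominators that they point to was solved in \cite{CDT}. The size of the coefficients is understood much less well. As far as we know, Selberg's exponent is still the best published one for general noncongruence subgroups, and the question of the true order is raised again in \cite{Rached}.

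In this paper we approach the question from below. Deligne's theorem has two features that one might hope to find in general. The first is uniformity. For every congruence representation of level prime to $n$, and every cusp form $F$ for it, one has
\begin{equation}\label{e:deligne}
\|a(n)\|\leq C_k\,d(n)\,n^{(k-1)/2}\,\|F\|_{\rm Pet},
\end{equation}
where $d(n)$ is the number of divisors of $n$ and $C_k$ depends on the weight alone (Proposition \ref{p:congruence}). The second is that no coefficient is larger than the root mean square of the coefficients by a power of $n$. The second statement makes sense for nonunitary representations too. We show that neither feature survives.

Our main result (Theorem \ref{t:finite}) says that for each $k\geq4$ and \emph{every} large $n$ there is a permutation representation of $\SL_2(\ZZ)$ with a nonzero cusp form satisfying
\[
\|a(n)\|\geq c_k\,n^{k/2-1/4}\,\|F\|_{\rm Pet}.
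\]
When $n$ is odd, all cusp widths can be taken prime to $n$. So the Weil exponent is really attained among noncongruence subgroups, and an argument that treats all unitary representations with the same constants cannot go below it. Selberg showed in \cite{Selberg} that his eigenvalue conjecture, which is the archimedean case of the Ramanujan--Petersson conjecture, fails on noncongruence subgroups. Theorem \ref{t:finite} is a counterpart of those examples for Fourier coefficients.

The proof occupies Sections \ref{s:free} and \ref{s:finite}. The $n$th coefficient of a Poincar\'e series is essentially a sum over $n$ words in a free group. Cutting each word in the middle arranges the terms in a square matrix of size $\sqrt n$, which behaves like a discrete Fourier transform. We use the unitary part of this matrix to glue two trees together, and this produces the representation. The idea of cutting words in two goes back to Haagerup \cite{Haagerup}, and it was applied to exponential sums over subgroups and subsemigroups of $\SL_2(\RR)$ in \cite{BD}, \cite{BK}. Those papers use it for upper bounds. The passage to representations of finite image is a variant of a theorem of Lubotzky and Shalom \cite{LS}.

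Our second result (Theorem \ref{t:fixed}) concerns one fixed form. We define a family $\rho_t$ of six-dimensional representations, irreducible for real $t\neq0$, such that $\rho_0$ is a sum of congruence characters. For small $t\ne0$ there is a cusp form for $\rho_t$ whose coefficients at the indices $(3r^2+1)/24$ infinitely often exceed their root mean square by a positive power of $r$. In half-integral weight such behaviour is familiar from unary theta series. We know of no earlier example in integral weight. Upper bounds for nonunitary representations were proved by Knopp and Mason \cite{KM}, and the exact mean order is recorded in Proposition \ref{p:mean} below.

Here the proof, given in Sections \ref{s:family} and \ref{s:fixed}, correlates the form with the theta series $\eta^3$. It relies on Selberg's nonholomorphic Poincar\'e series \cite{Selberg}, and on perturbing a Laplacian by a character, as Phillips and Sarnak did in \cite{PS}. The size of the correlation is governed by a Laplacian of weight $1/2$, and the mean square by a Laplacian of weight $0$. The comparison between the two comes down to Chebyshev's inequality for the function $y^{1/2}|\eta|^2$. The appearance of squares is reminiscent of the reciprocity obstructions of Rickards and Stange \cite{RS}.

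We should say plainly what is not proved. The representation in Theorem \ref{t:finite} depends on $n$, and those in Theorem \ref{t:fixed} are not unitary. Whether $a(n)\ll n^{(k-1)/2+\varepsilon}$ holds for each \emph{fixed} noncongruence cusp form of integral weight, with a constant depending on the group, remains open. For a fixed unitary representation of infinite dimension the answer is negative (Example \ref{ex:hilbert}).

Our notation is as follows. We write $\tau=x+iy$ for a point of the upper half-plane $\frakh$, and we put $e(z)=e^{2\pi iz}$, $q^\nu=e(\nu\tau)$ and $d\mu=y^{-2}dx\,dy$. Hyperbolic distance is denoted by $\dist$, and $\cF$ is the standard fundamental domain of $\SL_2(\ZZ)$. We use the matrices
\[
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad A=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
For $\gamma=\stwomat abcd$ we put $j(\gamma,\tau)=c\tau+d$, $(f|\gamma)(\tau)=j(\gamma,\tau)^{-k}f(\gamma\tau)$ and $\|\gamma\|^2=a^2+b^2+c^2+d^2$. The weight $k$ is always a positive integer, and $\eta$ is Dedekind's function. For a complex matrix $C$, the Schatten norm $\|C\|_p$ is the $\ell^p$ norm of its singular values.

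\section{Fourier coefficients and their mean order}
\label{s:mean}

Let $\rho\colon\SL_2(\ZZ)\to\GL(V)$ be a representation on a finite-dimensional Hermitian space, and assume that $\rho(T)$ is unitary. The space $S_k(\rho)$ of cusp forms consists of the holomorphic maps $F\colon\frakh\to V$ that satisfy $F|\gamma=\rho(\gamma)F$ and tend to zero as $y\to\infty$. This agrees with the definition in \cite{CF}. There is an expansion $F=\sum_{\nu>0}a(\nu)q^\nu$ with $\rho(T)a(\nu)=e(\nu)a(\nu)$. As the eigenspaces of $\rho(T)$ are orthogonal,
\begin{equation}\label{e:parseval}
\int_0^1\|F(x+iy)\|^2dx=\sum_\nu\|a(\nu)\|^2e^{-4\pi\nu y}.
\end{equation}
When $\rho$ is unitary we put $\|F\|_{\rm Pet}^2=\int_\cF\|F\|^2y^kd\mu$.

\begin{dfn}
The \emph{maximal order} and the \emph{mean order} of a nonzero cusp form $F$ are
\begin{align*}
\theta(F)&=\inf\big\{\theta:\ \|a(\nu)\|\ll\nu^{(k-1)/2+\theta}\big\},\\
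\theta_2(F)&=\inf\Big\{\theta:\ \sum_{\nu\leq X}\|a(\nu)\|^2\ll X^{k+2\theta}\Big\}.
\end{align*}
\end{dfn}

The mean order depends only on the representation, by the unfolding argument of Rankin and Selberg.

\begin{prop}\label{p:mean}
Let $\rho$ be irreducible, and let $\delta(\rho)$ be the abscissa of convergence of
\[
\sum_{\gamma\in\langle -1,T\rangle\backslash\SL_2(\ZZ)}\|\rho(\gamma)\|_2^2\,(\im\gamma i)^s.
\]
Then $\theta(F)\geq\theta_2(F)=(\delta(\rho)-1)/2\geq0$ for every nonzero $F\in S_k(\rho)$.
\end{prop}

\begin{proof}
For $s>0$, integrating \eqref{e:parseval} against $y^{k+s-2}dy$ gives
\[
\Gamma(k+s-1)\sum_\nu\frac{\|a(\nu)\|^2}{(4\pi\nu)^{k+s-1}}=\sum_\gamma\int_\cF\|\rho(\gamma)F(\tau)\|^2y^k(\im\gamma\tau)^s\,d\mu.
\]
On $\cF$ one has $y^{-1}\ll\im\gamma\tau/\im\gamma i\ll y$, and $F$ decays exponentially. By irreducibility, the values of $F$ on any disk span $V$. So each integral on the right is comparable to $\|\rho(\gamma)\|_2^2(\im\gamma i)^s$, and the two series converge together. Since $|\det\rho|=1$ we have $\|\rho(\gamma)\|_2\geq1$, whence $\delta(\rho)\geq1$. The abscissa $k+\delta(\rho)-1$ of $\sum\|a(\nu)\|^2\nu^{-s}$ is therefore positive, and so it equals the growth exponent $k+2\theta_2(F)$ of the partial sums. The inequality $\theta\geq\theta_2$ holds because $\nu$ lies in finitely many classes modulo $\ZZ$.
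\end{proof}

For unitary $\rho$ one has $\delta(\rho)=1$, and the Ramanujan--Petersson conjecture is the equality $\theta(F)=\theta_2(F)$. For congruence representations it holds in the following uniform form.

\begin{prop}[Deligne]\label{p:congruence}
Let $k\geq2$, and let $\rho$ be a unitary representation of $\SL_2(\ZZ/N\ZZ)$. Then \eqref{e:deligne} holds for all $F\in S_k(\rho)$ and all positive integers $n$ prime to $N$.
\end{prop}

\begin{proof}
Integrating \eqref{e:parseval} over $y\geq1$ shows that $\|a(1)\|\leq C_k\|F\|_{\rm Pet}$ for every unitary representation. Now apply the Hecke operator $T_n$ of $\Gamma(N)$ to the components of $F$. The result is a cusp form for the conjugate of $\rho$ by $\stwomat100n$, and its coefficient of $q^1$ is $a(n)$. The operator $T_n$ is normal, so its norm is at most $d(n)n^{(k-1)/2}$ by \cite{Deligne}.
\end{proof}

\section{Representations of a free subgroup}
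\label{s:free}

The matrices $A$ and $B$ freely generate a subgroup $G$ of index $12$ in $\SL_2(\ZZ)$, and $\Gamma(2)=\pm G$. We identify elements of $G$ with reduced words. For a letter $\ell$, let $D_\ell$ be the half-plane of points closer to $\ell i$ than to $i$. For $\ell=A^{-1},B^{-1},B,A$ these half-planes lie over the intervals
\[
[-\infty,-1],\qquad[-1,0],\qquad[0,1],\qquad[1,\infty],
\]
respectively. The complement of their union is a fundamental domain for $G$, and a word beginning with $\ell$ maps its interior into $D_\ell$. Recall that
\[
\|\gamma\|^2=2\cosh\dist(i,\gamma i)=\frac{1+|\gamma i|^2}{\im\gamma i}.
\]
The points of the orbit $Gi$ are uniformly separated, so every ball of radius $R$ contains $O(e^R)$ of them. The number of $\gamma\in G$ with $\|\gamma\|^2\leq X$ is asymptotic to a positive multiple of $X$.

\begin{lem}\label{l:words}
Reduced words have the following properties.
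\begin{enumerate}
\item If $\gamma'$ is a block of consecutive letters of $\gamma$, then $\|\gamma'\|\leq\|\gamma\|$.
\item If $\gamma_1$ ends with $A$ and $\gamma_2$ begins with $B$, or if $\gamma_1$ ends with $B$ and $\gamma_2$ begins with $A$, then $\|\gamma_1\gamma_2\|\asymp\|\gamma_1\|\|\gamma_2\|$.
\item If $\gamma$ begins with $B$, then $\im\gamma i\asymp\|\gamma\|^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\ell\gamma$ is reduced then $\gamma i\notin D_{\ell^{-1}}$, which says that $\|\ell\gamma\|\geq\|\gamma\|$. Together with $\|\gamma^{-1}\|=\|\gamma\|$ this gives (1). In (2), the points $\gamma_1^{-1}i$ and $\gamma_2i$ lie in half-planes whose closures are disjoint, even at infinity. The geodesic segment joining them therefore passes within a bounded distance of $i$, and so $\dist(i,\gamma_1\gamma_2i)=\dist(i,\gamma_1i)+\dist(i,\gamma_2i)+O(1)$. Part (3) holds because $|\tau|\leq1$ on $D_B$.
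\end{proof}

\begin{dfn}
A function $\phi\colon G\to\CC$ is a \emph{cuspidal coefficient} of a unitary representation $\sigma$ of $G$ if $\phi(\gamma)=\langle\sigma(\gamma)v,u\rangle$ for unit vectors $u,v$ with $\sigma(A)u=u$. Here $\sigma$ may have infinite dimension. For $k\geq3$ and $n\geq1$ put
\[
W_n(\gamma)=n^{k/2}\,\overline{j(\gamma,i)^{-k}e(n\gamma i)},\qquad
\Sigma_n(\phi)=\sum_{\gamma\in\langle A\rangle\backslash G}W_n(\gamma)\phi(\gamma).
\]
\end{dfn}

The series $\sum|W_n(\gamma)|$ converges, since
\begin{equation}\label{e:W}
|W_n(\gamma)|=(n\im\gamma i)^{k/2}e^{-2\pi n\im\gamma i}.
\end{equation}

\begin{lem}\label{l:poincare}
Let $\phi$ be a cuspidal coefficient of a finite-dimensional unitary representation $\sigma$ of $G$, and let $\rho$ be the representation of $\SL_2(\ZZ)$ induced from $\sigma$. Then there is a form $F\in S_k(\rho)$ with $\sup y^{k/2}\|F(\tau)\|\leq1$ and $\|a(n)\|\gg_kn^{k/2-1}|\Sigma_n(\phi)|$ for all integers $n\geq1$.
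\end{lem}

\begin{proof}
Put $\varphi(\tau)=(\tau+i)^{-k}$ and $P=\sum_{\gamma\in G}(\varphi|\gamma^{-1})\,\sigma(\gamma)v$. One has
\[
(\varphi|\gamma^{-1})(\tau)=\overline{j(\gamma,i)}^{\,-k}\big(\tau-\overline{\gamma i}\big)^{-k},\qquad
y^{k/2}\big|(\varphi|\gamma^{-1})(\tau)\big|\leq e^{-k\dist(\tau,\gamma i)/2}.
\]
Hence the series converges, $y^{k/2}\|P\|\ll_k1$, and $P|\gamma=\sigma(\gamma)P$ for $\gamma\in G$. The function $\langle P,u\rangle$ has period $2$. Unfolding over $\langle A\rangle$ and using
\[
\int_{\RR+iy}(\tau-\bar z)^{-k}e(-n\tau)\,d\tau=\frac{(-2\pi i)^k}{(k-1)!}\,n^{k-1}e(-n\bar z),
\]
we find that its coefficient of $q^n$ is $\frac{(-2\pi i)^k}{2(k-1)!}n^{k/2-1}\Sigma_n(\phi)$. Let $F$ be a suitable constant multiple of the vector $(P|\gamma)_\gamma$, where $\gamma$ runs through twelve representatives of $G\backslash\SL_2(\ZZ)$, one of which is the identity.
\end{proof}

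Lubotzky and Shalom \cite{LS} proved that representations of finite image are dense in the unitary dual of a free group. We need a version that keeps the vector $u$ exactly fixed and controls the cusp widths. The first two steps below use devices of Choi \cite{Choi} and Lax \cite{Lax}.

\begin{lem}\label{l:finite}
Let $N$ be odd. Every cuspidal coefficient $\phi$ is a pointwise limit of cuspidal coefficients of finite permutation representations of $G$ in which $A$, $B$ and $AB^{-1}$ have order prime to $N$.
\end{lem}

\begin{proof}
It suffices to approximate $\phi$ on the words of length at most $L$.

Let $E$ be the span of the vectors $\sigma(\gamma)u$ and $\sigma(\gamma)v$, for $\gamma$ of length at most $L+1$. For $\ell=A,B$, extend the restriction of $\sigma(\ell)$ to $E\cap\sigma(\ell)^{-1}E$ to a unitary operator on $E$. This does not change $\phi$ on words of length at most $L$, and $A$ still fixes $u$. So we may assume that $\sigma$ takes values in $\mathrm U(d)$. After moving the eigenvalues of $\sigma(A)$ other than $1$ slightly, we may also assume that $\sigma(A)$ has finite order.

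Give $\mathrm U(d)$ a bi-invariant metric. Partition the compact manifold $\langle\sigma(A)\rangle\backslash\mathrm U(d)$ into small cells of equal measure, and lift them. This partitions $\mathrm U(d)$ into cells of equal measure and diameter at most $\varepsilon$, permuted freely by $\sigma(A)$. Choose a $\sigma(A)$-stable set $\Omega$ with one point in each cell, and let $A$ act on it through $\sigma(A)$. The images of any $r$ cells under $\sigma(B)$ meet at least $r$ cells. By Hall's marriage theorem there is thus a permutation of $\Omega$ that is everywhere within $2\varepsilon$ of $\sigma(B)$, and we let $B$ act by it. Then $\gamma p$ is within $2L\varepsilon$ of $\sigma(\gamma)p$ for all words of length at most $L$. Fix a unit vector $e_1$, and for $z\in\CC^d$ put $f_z(p)=\sqrt d\,\langle z,pe_1\rangle$. The function $f_u$ on $\Omega$ is fixed by $A$. For the uniform probability measure on $\Omega$, Schur orthogonality shows that $\|f_u\|,\|f_v\|\to1$ and $\langle\gamma f_v,f_u\rangle\to\phi(\gamma)$ as $\varepsilon\to0$.

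It remains to adjust the cycles of $\pi_1=A$, $\pi_2=B^{-1}$ and $\pi_3=BA^{-1}$, whose product is $1$. Replace $\Omega$ by $\Omega\times\SL_2(\ZZ/Q\ZZ)$ for a large prime $Q$, so that every cycle has length at least $Q$. Given $p\in\Omega$, adjoin a new point $p'$, let $\kappa$ be the transposition $(p\ p')$, and replace $(\pi_1,\pi_2,\pi_3)$ by $(\kappa\pi_1,\pi_2,\pi_3\kappa)$. The product is still $1$. The cycles of $\pi_1$ and $\pi_3$ through $p$ grow by one, and $\pi_2$ acquires a fixed point. By cyclic symmetry, any two of the three cycles through $p$ can be lengthened in this way. As $N$ is odd, the vectors $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$ generate $(\ZZ/N\ZZ)^3$. So at most $3N$ such moves make the length of a given cycle congruent to $1$ modulo $N$, and leave the other lengths unchanged modulo $N$. Treating all the original cycles adds at most $9N|\Omega|/Q$ points. Extend $f_v$ by zero, and extend $f_u$ so that it is fixed by $A$ and vanishes at the new fixed points of $A$. The resulting changes in the norms and in $\langle\gamma f_v,f_u\rangle$ tend to zero as $Q\to\infty$.
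\end{proof}

\section{Large coefficients on noncongruence subgroups}
\label{s:finite}

In this section $k\geq4$, and implied constants depend at most on $k$. Let $K$ be a large constant, to be fixed at the end of the proof of Proposition \ref{p:glue}. Let $n$ be large in terms of $K$, and put $M=\sqrt n$.

\begin{lem}\label{l:sets}
There are sets $X,Y\subseteq G$ of the same cardinality $m\asymp M/\sqrt K$ with the following properties.
\begin{enumerate}
\item Each $g\in X$ begins with $B$ and ends with $A$, each $h\in Y$ begins with $A$, and $\|g\|^2\asymp\|h\|^2\asymp M$.
\item One has $\|g^{-1}g'\|^2>K$ for $g\neq g'$ in $X$, and $\|h'h^{-1}\|^2>K$ for $h\neq h'$ in $Y$.
\item No word of $X$ begins with $gB$ for some $g\in X$, and no word of $Y$ ends with $Bh$ for some $h\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
There are $\gg M$ words with $M\leq\|\gamma\|^2\leq2M$. Attaching at most two letters at each end gives $\gg M$ words of each of the shapes in (1). The corresponding points $gi$ and $h^{-1}i$ lie in an annulus of bounded width about $i$. A ball of radius $\log K+O(1)$ centred in such an annulus meets it in a set of area $O(\sqrt K)$. A greedy choice therefore gives sets of the stated size that satisfy (2). If (3) failed for $g,g'$, then Lemma \ref{l:words}(2) would give $\|g^{-1}g'\|\ll\|g'\|/\|g\|\ll1$, contrary to (2) when $K$ is large. The same argument applies to $Y$.
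\end{proof}

Consider the $m\times m$ matrix $C=\big(W_n(gBh)\big)_{g\in X,\,h\in Y}$. By Lemma \ref{l:words} and \eqref{e:W}, its entries have absolute value $\asymp1$. The next lemma says that, up to a factor depending on $K$, its trace norm is as large as this allows.

\begin{lem}\label{l:trace}
One has $\|C\|_1\gg m^{3/2}K^{-1/2}$.
\end{lem}

\begin{proof}
We will prove that
\begin{equation}\label{e:fourth}
\|C\|_4^4\ll mM^2.
\end{equation}
Since $\|C\|_2\asymp m$, H\"older's inequality then gives $\|C\|_1\geq\|C\|_2^3/\|C\|_4^2\gg m^{5/2}/M$, which is the assertion.

For $g\in X$ the word $g^{-1}$ begins with $A^{-1}$ and is not a power of $A$. So $g^{-1}\infty$ is a real number $\leq-1$, and the bottom row of $g$ is $\pm(c,d)$ with $0<c\leq d\asymp\sqrt M$. Distinct elements of $X$ lie in distinct cosets of $\langle A\rangle$, and hence give distinct pairs $(c,d)$. Put
\[
E_g(\tau)=M^{k/2}(c\tau+d)^{-k}e(n\,g\tau),\qquad z_h=Bhi.
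\]
Up to signs on the rows and bounded factors on the columns, $\overline C$ is the matrix $(E_g(z_h))$. The points $z_h$ are uniformly separated in the hyperbolic metric, with $0<\re z_h<1$ and $\im z_h\asymp1/M$.

Fix a smooth function $\psi\geq0$ supported in $(-\frac12,\frac32)$ and equal to $1$ on $[-\frac14,\frac54]$, and put
\[
I(g,g')=M\int_{1/(RM)}^{R/M}\int_\RR\psi(x)E_g(\tau)\overline{E_{g'}(\tau)}\,dx\,dy,
\]
where $R$ is a sufficiently large absolute constant. Apply the mean value inequality to linear combinations of the holomorphic functions $E_g$, on disjoint disks of radius $\asymp1/M$ about the points $z_h$. This shows that the Hermitian matrix $\overline C\,\overline C{}^*$ is bounded above by $O(M)$ times the matrix $I$. Hence
\[
\|C\|_4^4\ll M^2\Tr(I^2)=M^2\sum_{g,g'}|I(g,g')|^2,
\]
and it is enough to prove that $\sum_{g'}|I(g,g')|^2\ll1$ for each $g$.

In the region of integration $|c\tau+d|\asymp cx+d\asymp\sqrt M$, and
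\[
n(g\tau-gx)=\frac{iny}{(c\tau+d)(cx+d)}.
\]
So for fixed $y$, the function $E_g(\tau)$ is $e(n\,gx)$ times a function of $x$ that is bounded together with its derivative. In particular $I(g,g)\ll1$. For $g'\neq g$ the phase of the inner integral has derivative
\[
\frac n{(cx+d)^2}-\frac n{(c'x+d')^2}=\sqrt M\,b(x)\,l(x),\qquad l(x)=(c'-c)x+(d'-d),
\]
where $b\asymp1$ and $b'\ll1$. For any $\lambda>0$, integration by parts shows that the set where $|l|\geq\lambda$ contributes $O(1/(\lambda\sqrt M))$. If $|d'-d|\geq4|c'-c|$, then $|l|\geq|d'-d|/2$ on the support of $\psi$, and so
\[
|I(g,g')|^2\ll M^{-1}|d'-d|^{-2}.
\]
Otherwise $c'\neq c$, and the set where $|l|<\lambda$ has length at most $2\lambda/|c'-c|$. Balancing the two contributions gives
\[
|I(g,g')|^2\ll M^{-1/2}|c'-c|^{-1}.
\]
For each $c'$ the second case occurs for $O(|c'-c|)$ values of $d'$. Thus each $c'$ contributes $O(M^{-1/2})$ to the sum over $g'\ne g$. There are $O(\sqrt M)$ values of $c'$, and \eqref{e:fourth} follows.
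\end{proof}

\begin{prop}\label{p:glue}
For every large $n$ there is a cuspidal coefficient $\phi$ with $|\Sigma_n(\phi)|\gg n^{3/4}$.
\end{prop}

\begin{proof}
By the polar decomposition there is a unitary matrix $U=(U_{gh})$ with $\sum_{g,h}C_{gh}U_{gh}=\|C\|_1$. Let $G$ act on the left on $\Omega=G\sqcup G/\langle A\rangle$, and write $o$ for the trivial coset. We alter the action of $B$ on $\ell^2(\Omega)$. Put $\sigma(A)\delta_p=\delta_{Ap}$ for all $p$, and put $\sigma(B)\delta_p=\delta_{Bp}$ with the exceptions
\[
\sigma(B)\delta_h=\sum_{g\in X}U_{gh}\,\delta_{g^{-1}o}\quad(h\in Y),\qquad
\sigma(B)\delta_{B^{-1}g^{-1}o}=\sum_{h\in Y}\overline{U_{gh}}\,\delta_{Bh}\quad(g\in X).
\]
Both operators are unitary, so they define a unitary representation of the free group $G$. Let $\phi(\gamma)=\langle\sigma(\gamma)\delta_1,\delta_o\rangle$.

The Schreier graph of $\Omega$ consists of a tree rooted at $1$, and a tree rooted at $o$ with one extra loop at $o$. We have removed the edges $h\to Bh$ and $B^{-1}g^{-1}o\to g^{-1}o$. Let $\Omega_1$ and $\Omega_o$ be the components of the two roots after this removal. By parts (1) and (3) of Lemma \ref{l:sets}, they contain all the points $h$ and $g^{-1}o$, and none of the points $Bh$ and $B^{-1}g^{-1}o$. So the only new edges that meet $\Omega_1\cup\Omega_o$ are the edges $h\to g^{-1}o$, labelled by $B$, which we call bridges. Moreover
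\begin{equation}\label{e:orthonormal}
\sigma(h)\delta_1=\delta_h,\qquad\sigma(g)^{-1}\delta_o=\delta_{g^{-1}o},\qquad\phi(gBh)=U_{gh}.
\end{equation}

Represent $\langle A\rangle\backslash G$ by the words that do not begin with $A^{\pm1}$. If $\phi$ is nonzero on such a word, then the word, read from right to left, labels a path from $1$ to $o$. Looking at the first and last bridges on this path, we see that the word is $g\gamma h$, where $g\in X$, $h\in Y$, and $\gamma$ begins and ends with $B$. This factorization is unique by Lemma \ref{l:sets}(3). If the path crosses only one bridge, then $\gamma=B$. Otherwise it returns to $\Omega_1$ at some $h_1\in Y$ and leaves again at some $h_2\in Y$. Since the word is reduced, $h_1\neq h_2$. Then $\gamma$ contains the reduced form of $h_2h_1^{-1}$ as a block, so $\|\gamma\|^2>K$ by Lemmas \ref{l:words}(1) and \ref{l:sets}(2). Therefore
\[
\Sigma_n(\phi)=\|C\|_1+\sum_{\|\gamma\|^2>K}\ \sum_{g,h}W_n(g\gamma h)\,\phi(g\gamma h),
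\]
where $\gamma$ runs over words that begin and end with $B$.

Fix such a $\gamma$. Lemma \ref{l:words} and \eqref{e:W} give $W_n(g\gamma h)\ll\|\gamma\|^{-k}$. By \eqref{e:orthonormal}, the matrix $(\phi(g\gamma h))_{g,h}$ is a submatrix of the unitary operator $\sigma(\gamma)$, so that $\sum_{g,h}|\phi(g\gamma h)|^2\leq m$. By the Cauchy--Schwarz inequality the inner sum is $O(m^{3/2}\|\gamma\|^{-k})$. Summing over $\gamma$ and using $k\geq4$, we obtain
\[
\Sigma_n(\phi)=\|C\|_1+O\big(m^{3/2}K^{-1}\big).
\]
By Lemma \ref{l:trace} we can fix $K$ so that the error is at most half of the main term. With $K$ fixed, $m^{3/2}\asymp n^{3/4}$.
\end{proof}

\begin{thm}\label{t:finite}
For each integer $k\geq4$ there is a constant $c_k>0$ with the following property. For every sufficiently large integer $n$ there are a finite permutation representation $\rho$ of $\SL_2(\ZZ)$ and a cusp form $F\in S_k(\rho)$ such that
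\[
\sup_{\tau\in\frakh}\,y^{k/2}\|F(\tau)\|\leq1\qquad\text{and}\qquad\|a(n)\|\geq c_k\,n^{k/2-1/4}.
\]
If $n$ is odd, one can arrange that the order of $\rho(T)$ is prime to $n$, and then $\ker\rho$ is a noncongruence subgroup.
\end{thm}

\begin{proof}
Take $\phi$ from Proposition \ref{p:glue}. Apply Lemma \ref{l:finite} with $N$ the odd part of $n$. By dominated convergence we may assume that $\phi$ belongs to a finite permutation representation, and Lemma \ref{l:poincare} then supplies $\rho$ and $F$.

Each conjugate of $T^4$ in $\SL_2(\ZZ)$ is conjugate in $G$ to a power of $A$, $B$ or $AB^{-1}$. So the order of $\rho(T)$ is prime to $n$ when $n$ is odd. If $\ker\rho$ were a congruence subgroup, then its level would divide twice this order, by Wohlfahrt's theorem \cite{Wohlfahrt}. As $\|F\|_{\rm Pet}\ll1$, this contradicts Proposition \ref{p:congruence} for large $n$.
\end{proof}

\section{A family of six-dimensional representations}
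\label{s:family}

Let $\Lambda$ be the kernel of the character of $\eta^4$. It is a normal subgroup of index six in $\SL_2(\ZZ)$, with quotient generated by $T$. The curve $\Lambda\backslash\frakh$ is a torus with one cusp and no elliptic points, and the stabilizer of $\infty$ is $\Lambda_\infty=\langle-1,T^6\rangle$. Put
\[
w=y^{1/2}|\eta|^2,\qquad u(\tau)=\re\int_{i\infty}^\tau\eta(z)^4dz,\qquad m_r=\frac3\pi\int_\cF w^r\,d\mu.
\]
The function $w$ is bounded and $\SL_2(\ZZ)$-invariant, and $m_r$ is the mean value of $w^r$. Integrating $(w(\tau)-w(\tau'))(w(\tau)^3-w(\tau')^3)\geq0$ over $\cF\times\cF$ gives Chebyshev's inequality
\begin{equation}\label{e:chebyshev}
m_4>m_1m_3.
\end{equation}
The function $u$ is harmonic and $\Lambda_\infty$-invariant, and its hyperbolic gradient has length $w^2$. In particular $u\ll1+\max(0,-\log y)$.

\begin{dfn}
For real $t$, let $\psi_t$ be the character $\gamma\mapsto e^{t(u(\gamma\tau)-u(\tau))}$ of $\Lambda$. Let $\rho_t$ be the six-dimensional representation of $\SL_2(\ZZ)$ induced from $\psi_t$.
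\end{dfn}

The periods of $\eta^4d\tau$ form a lattice in $\CC$, and conjugation by $T$ multiplies them by a primitive sixth root of unity. So for $t\neq0$ the six conjugates of $\psi_t$ are distinct, and $\rho_t$ is irreducible. The representation $\rho_0$ is the sum of the six even characters of $\SL_2(\ZZ)$.

We will use the standard fact that if a $\Lambda_\infty$-invariant function is $O(\min(y,y^{-1})^\sigma)$ for some $\sigma>1$, then the sum of the absolute values of its translates over $\Lambda_\infty\backslash\Lambda$ is bounded on $\frakh$. For even $k\geq4$ and small $t$, it shows that the Poincar\'e series
\[
f_t=\sum_{\gamma\in\Lambda_\infty\backslash\Lambda}\psi_t(\gamma)^{-1}\,q^{1/6}\big|\gamma=\sum_{\nu>0}b_t(\nu)q^\nu
\]
converges, and that $e^{-tu}y^{k/2}f_t$ is bounded uniformly in $t$. One has $f_t|\gamma=\psi_t(\gamma)f_t$ for $\gamma\in\Lambda$. Hence
\[
F_t(\tau)=\big(f_t(\tau),f_t(\tau+1),\ldots,f_t(\tau+5)\big)
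\]
lies in $S_k(\rho_t)$. In this basis $\rho_t(T)$ is a permutation matrix, and the coefficients of $F_t$ have norm $\sqrt6\,|b_t(\nu)|$.

\begin{prop}\label{p:upper}
One has $\sum_{\nu\leq X}|b_t(\nu)|^2\ll X^{k+4m_4t^2+O(|t|^3)}$.
\end{prop}

\begin{proof}
Let $\Delta=y^2(\partial_x^2+\partial_y^2)$. Choose a smooth function $g_1$ on $\Lambda\backslash\frakh$ equal to $-m_4\log y$ near the cusp. Then $(m_4-w^4-\Delta g_1)\,d\mu$ extends to a smooth $2$-form on the compact torus, and its integral is zero. So it equals $\Delta g_2\,d\mu$ for a smooth real function $g_2$ on the torus. The function $g=g_1+g_2$ has bounded hyperbolic gradient, and $\Delta g=m_4-w^4$. Put $\Psi=\exp(2tu+4t^2g)$. Then
\[
\frac{\Delta\Psi}\Psi=4t^2\Delta g+|2t\nabla u+4t^2\nabla g|^2=4m_4t^2+O(|t|^3)
\]
uniformly on $\frakh$. Thus $\Delta\Psi\leq s(s-1)\Psi$ for a number $s=1+4m_4t^2+O(|t|^3)$.

The function $\Psi_0(y)=\int_0^6\Psi\,dx$ satisfies $y^2\Psi_0''\leq s(s-1)\Psi_0$. This says that $y^{s-1}\Psi_0$ is a concave function of $y^{2s-1}$. A positive concave function on $(0,\infty)$ is nondecreasing, so $\Psi_0\ll y^{1-s}$ for $y\leq1$. Finally, $y^k|f_t|^2/\Psi$ is $\Lambda$-invariant and tends to zero at the cusp, so it is bounded. Hence $\sum|b_t(\nu)|^2e^{-4\pi\nu y}\ll y^{1-s-k}$, and we take $y=1/X$.
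\end{proof}

Next we twist the Laplacian of weight $1/2$ by $\psi_t$. We divide by $\eta$ in order to avoid multiplier systems. Let $\cH=L^2(\Lambda\backslash\frakh,w\,d\mu)$, and write $\partial=\partial/\partial\tau$. Put
\[
Dh=2y\,\bar\partial h,\qquad Rh=2yw^{-1}\partial(wh),\qquad D^*b=-2y^2w^{-1}\partial(wb/y),\qquad\cL=D^*D.
\]
The functions $Dh$ and $Rh$ have $\Lambda$-invariant absolute value, and we measure them with $w\,d\mu$ as well. Then $D^*$ is the formal adjoint of $D$.

The map $h\mapsto y^{1/4}\eta h$ identifies $\cL+\frac3{16}$ with the Laplacian of weight $1/2$ on $\Lambda$ for the multiplier of $\eta$. That operator is essentially self-adjoint on smooth functions of compact support, and it has compact resolvent because the multiplier is nontrivial on $T^6$ \cite{Roelcke}. The kernel of $\cL$ consists of the holomorphic functions in $\cH$. Since $w\asymp y^{1/2}|q|^{1/12}$ near the cusp, these have no pole in the local parameter $q^{1/6}$, and so they are constant.

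Let $a=Du=y\bar\eta^4$, so that $|a|=w^2$, and define
\[
\cL_t=e^{tu}\cL e^{-tu}=(D^*+t\bar a)(D-ta)=\cL+t(\bar aD+aR)-t^2|a|^2.
\]
Integration by parts gives $\|Rh\|^2=\|Dh\|^2+\frac12\|h\|^2=\langle\cL h,h\rangle+\frac12\|h\|^2$. So the perturbation has relative bound zero, and the $\cL_t$ form a holomorphic family of type (A) with compact resolvents \cite[VII.2]{Kato}. For small $t$, the operator $\cL_t$ therefore has exactly one eigenvalue $\lambda(t)$ near $0$. It is simple, and both it and its eigenfunction depend analytically on $t$.

\begin{prop}\label{p:eigenvalue}
One has $\lambda(t)=\lambda_2t^2+O(|t|^3)$, where $\lambda_2$ is real and
\[
\lambda_2\leq-\frac{m_4^2}{m_1m_3}.
\]
\end{prop}

\begin{proof}
Write $\lambda(t)=\lambda_1t+\lambda_2t^2+\cdots$, and write the eigenfunction as $1+th_1+\cdots$. The surface is complete, so the integrations by parts below have no boundary terms. The terms of order $t$ in the eigenvalue equation give $D^*(Dh_1-a)=\lambda_1$. Pairing with $1$ shows that $\lambda_1=0$, and hence that $a-Dh_1$ is orthogonal to $Dh_1$. Pairing the terms of order $t^2$ with $1$ gives
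\[
\lambda_2\|1\|^2=\langle Dh_1-a,a\rangle=-\|a-Dh_1\|^2.
\]
The function $b=a/w$ satisfies $D^*b=0$, because $\bar\eta^4$ is antiholomorphic. So $\langle a-Dh_1,b\rangle=\langle a,b\rangle$, and the Cauchy--Schwarz inequality gives $\lambda_2\leq-|\langle a,b\rangle|^2/(\|1\|^2\|b\|^2)$. After division by the area of $\Lambda\backslash\frakh$, the quantities $\langle a,b\rangle$, $\|1\|^2$ and $\|b\|^2$ are $m_4$, $m_1$ and $m_3$.
\end{proof}

\section{Large coefficients of a single form}
\label{s:fixed}

\begin{thm}\label{t:fixed}
Let $k\geq6$ be even, with $k\not\equiv4\pmod6$. For all sufficiently small real $t\neq0$, the cusp form $F_t\in S_k(\rho_t)$ is nonzero and
\[
\theta(F_t)-\theta_2(F_t)\geq2m_4\Big(\frac{m_4}{m_1m_3}-1\Big)t^2-O(|t|^3)>0.
\]
The same holds if $\theta(F_t)$ is computed using only the indices $\nu_r=(3r^2+1)/24$ with $r$ odd.
\end{thm}

\begin{proof}
Write $k=2j+2$, and let $L$ be the Laguerre polynomial $L_j^{(1/2)}$. Apply $j$ Maass raising operators to Jacobi's series $\eta^3=\sum_{r\geq1}\left(\frac{-4}r\right)rq^{r^2/8}$. Up to a nonzero constant the result is
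\[
\Theta(\tau)=y^{-j}\sum_{r\geq1}\Big(\frac{-4}r\Big)\,r\,L\Big(\frac{\pi r^2y}2\Big)q^{r^2/8}.
\]
The product $\eta\Theta$ transforms with weight $k$ and trivial character under $\Lambda$, and $y^{k/2-1/4}\Theta$ is bounded. So
\[
H_t=e^{-tu}y^kf_t\,\overline{\eta\Theta}\,/\,w
\]
is $\Lambda$-invariant, and $w^{1/2}H_t$ is bounded uniformly in $t$. Thus $H_t$ is an element of $\cH$ that depends continuously on $t$.

We pair $H_t$ with a Poincar\'e series. The function $h_s=y^sq^{1/24}/\eta$ has period $1$, and direct differentiation gives
\[
\cL h_s=s\big(\tfrac12-s\big)h_s+\frac{\pi s}6h_{s+1}.
\]
Put $P_{t,s}=\sum_{\gamma\in\Lambda_\infty\backslash\Lambda}(e^{tu}h_s)\circ\gamma$. We have $w^{1/2}|h_s|=y^{\re s+1/4}e^{-\pi y/12}$, and $Dh_s$, $Rh_s$ and $\cL h_s$ are all $O_s((1+y)|h_s|)$. So for $\re s>1$ and small $t$, both $P_{t,s}$ and $\cL P_{t,s}$ lie in $\cH$. Hence $P_{t,s}$ is in the domain of $\cL$. As an element of $\cH$ it is holomorphic in $s$ and continuous in $(t,s)$. The identity
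\begin{equation}\label{e:resolvent}
P_{t,s}=\frac{\pi s}6\Big(\cL_t-s\big(\tfrac12-s\big)\Big)^{-1}P_{t,s+1}
\end{equation}
continues it meromorphically to $\re s>0$. The same is then true of $Z_t(s)=\langle P_{t,s},H_t\rangle$. For large $\re s$, unfolding gives
\begin{align*}
Z_t(s)&=\int_0^\infty\!\!\int_0^6y^{s+k}q^{1/24}\,\Theta\,\overline{f_t}\,d\mu\\
&=6\sum_{r\geq1}\Big(\frac{-4}r\Big)\,r\,\overline{b_t(\nu_r)}\int_0^\infty y^{s+j}L\Big(\frac{\pi r^2y}2\Big)e^{-4\pi\nu_ry}\,dy.
\end{align*}
The last integral is $O(r^{-2\re s-k})$, locally uniformly in $\re s>0$. Consequently:
\begin{equation}\label{e:criterion}
\text{if }b_t(\nu_r)\ll\nu_r^{(k-1)/2+\theta}\text{ with }\theta\geq0,\text{ then }Z_t\text{ has no pole in }\re s>\tfrac12+\theta.
\end{equation}

We now locate a pole, beginning with $t=0$. By \eqref{e:resolvent}, the residue of $Z_0$ at $s=\frac12$ is a nonzero multiple of $\langle P_{0,3/2},1\rangle\langle1,H_0\rangle$. Unfolding $P_{0,3/2}$ gives
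\[
\langle P_{0,3/2},1\rangle=6\int_0^\infty e^{-\pi y/6}dy\neq0.
\]
Unfolding $f_0$ picks out the term of $\eta\Theta$ with frequency $\frac16=\frac1{24}+\frac18$, and gives
\[
\langle1,H_0\rangle=6\int_0^\infty y^jL\Big(\frac{\pi y}2\Big)e^{-2\pi y/3}dy.
\]
Integrating term by term, we find that this is a nonzero multiple of
\[
{}_2F_1\Big(-j,\,j+1;\,\frac32;\,\frac34\Big)=\frac{\sin((2j+1)\pi/3)}{(2j+1)\sin(\pi/3)}.
\]
This does not vanish, because $2j+1=k-1$ is prime to $3$. So $Z_0$ has nonzero residue at $\frac12$.

Choose a small closed disk about $\frac12$ on which $s\mapsto s(\frac12-s)$ is injective, and whose image contains no eigenvalue of $\cL$ other than $0$. By \eqref{e:resolvent}, $Z_t\to Z_0$ uniformly on the boundary as $t\to0$. The integral of $Z_t$ around the boundary is therefore nonzero for small $t$, and $Z_t$ has a pole inside. In particular $f_t\neq0$. By \eqref{e:resolvent} again, the pole is the solution $s(t)$ of $s(\frac12-s)=\lambda(t)$, namely
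\[
s(t)=\tfrac12-2\lambda_2t^2+O(|t|^3).
\]
Now \eqref{e:criterion} and Proposition \ref{p:eigenvalue} give $\theta(F_t)\geq2m_4^2t^2/(m_1m_3)-O(|t|^3)$, using only the indices $\nu_r$. Proposition \ref{p:upper} gives $\theta_2(F_t)\leq2m_4t^2+O(|t|^3)$. The difference is positive for small $t\neq0$ by \eqref{e:chebyshev}.
\end{proof}

\begin{rmk}
The characters $\psi_t$ are unitary when $t$ is purely imaginary. In that case $\cL_t=(D-ta)^*(D-ta)$ is a nonnegative operator, and the pole cannot move to the right of $\frac12$. This is why the argument gives no counterexample for a fixed unitary representation.
\end{rmk}

\section{Examples}
\label{s:examples}

\begin{ex}
Theorem \ref{t:finite} can be stated in terms of scalar forms. Split $\rho$ into transitive permutation representations. Each piece of $F$ has the shape $(f|\gamma)_{\gamma\in\Gamma\backslash\SL_2(\ZZ)}$, where $\Gamma$ has finite index and $f\in S_k(\Gamma)$. Both $\|a(n)\|^2$ and $\|F\|_{\rm Pet}^2$ are additive over the pieces. So for every large $n$ there are a subgroup $\Gamma$ and a nonzero $f\in S_k(\Gamma)$ with
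\[
\sum_{\gamma\in\Gamma\backslash\SL_2(\ZZ)}|a_n(f|\gamma)|^2\ \gg_k\ n^{k-1/2}\int_{\Gamma\backslash\frakh}|f|^2y^k\,d\mu,
\]
where $a_n$ denotes the coefficient of $q^n$. On a congruence subgroup of level prime to $n$, the left side is $O_k(d(n)^2n^{k-1})$ times the integral.
\end{ex}

\begin{ex}\label{ex:hilbert}
For large $r$, let $F^{(r)}$ be the form given by Theorem \ref{t:finite} for $n=3^r$. Then $F=\bigoplus_rr^{-1}F^{(r)}$ is a holomorphic map from $\frakh$ to a Hilbert space. It transforms with weight $k$ under a single unitary representation, which is a direct sum of representations of finite image. The function $y^{k/2}\|F\|$ is bounded, so \eqref{e:parseval} gives $\sum_{\nu\leq X}\|a(\nu)\|^2\ll X^k$. Nevertheless
\[
\|a(n)\|\gg\frac{n^{(k-1)/2+1/4}}{\log n}\qquad(n=3^r).
\]
\end{ex}

\begin{ex}
The smallest weight in Theorem \ref{t:fixed} is $k=6$. Here $f_0$ transforms under $\SL_2(\ZZ)$ by the character of $\eta^4$, so it is a multiple of $E_4\eta^4$. Thus $F_0$ is a congruence form, which satisfies Deligne's bound, while $\theta(F_t)>\theta_2(F_t)$ for every small real $t\neq0$. The period lattice of $\eta^4d\tau$ is stable under complex conjugation, so its real parts form a cyclic group $\omega\ZZ$. The nonzero entries of the matrices $\rho_t(\gamma)$ are integral powers of $e^{t\omega}$. Taking $e^{t\omega}\neq1$ to be a rational number close to $1$, we obtain irreducible representations $\SL_2(\ZZ)\to\GL_6(\QQ)$ with a cusp form whose maximal order exceeds its mean order.
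\end{ex}

\end{document}
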